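\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\begin{document}

\title{Subdiffusion in a nonlinear force field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subdiffusive particles in crowded media are often confined by forces that keep working while the particles are trapped. The corresponding Langevin equation with compound noise of index $\alpha$ has been solved for linear and position-independent forces. We derive its long-time behavior for nonlinear confining forces in any dimension. For conservative forces, the time averaged mean squared displacement (MSD) decays as $T^{\alpha-1}$ with the measurement time $T$ and has Mittag-Leffler fluctuations. For a class that includes all confining polynomial potentials on the line, the ergodicity breaking parameter at lag time $\Delta$ is $\mathcal A(T/\Delta)^{\alpha-1}$, with an explicit amplitude $\mathcal A$. In the potential $|y|^m$, the MSD changes its decay exponent at $m=2+2/(1-\alpha)$, and its prefactor is found exactly. The exponent of the ergodicity breaking parameter is not universal beyond conservative forces: rotational forces produce every value in $(\alpha-1,0]$.
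\end{abstract}

\maketitle

\section{Introduction}

A particle in a living cell or a disordered solid is usually exposed to an external potential, and this potential is seldom exactly harmonic. Without the potential, such a particle often spreads subdiffusively. Its mean squared displacement (MSD)
\begin{equation}
\Sigma(t)=\langle|y(t)-\langle y(t)\rangle|^2\rangle
\end{equation}
then grows as $t^\alpha$ with $0<\alpha<1$ \cite{MK}.

A standard model of this behavior is the continuous-time random walk with power-law waiting times \cite{MW,MK}. Fogedby \cite{Fogedby} expressed its continuum limit as $\sqrt{2\sigma}B(s(t))$, where $B$ is a Brownian motion and $s(t)$ is an independent inverse $\alpha$-stable subordinator. A force can enter this model in two patterns \cite{EF}. If it only biases the jumps, the particle performs an ordinary diffusion in the internal time $s$, and the MSD and time averaged MSD are known for general binding potentials \cite{BMB}. If it works all the time, one obtains the equation of Cairoli and Baule \cite{CB},
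\begin{equation}\label{model}
dy(t)=F(y(t))\,dt+\sqrt{2\sigma}\,dB(s(t)).
\end{equation}
Here the drift and the noise follow different clocks, so the solution is not a subordinated ordinary diffusion.

Chen, Wang, and Deng \cite{CWD} compared the two patterns for harmonic, constant, and oscillating forces on the line. They studied the time averaged MSD and the ergodicity breaking parameter,
\begin{equation}\label{defTA}
\overline{\delta^2(\Delta)}=\frac1{T-\Delta}\int_0^{T-\Delta}|y(t+\Delta)-y(t)|^2dt,
\qquad
\mathcal{EB}=\frac{\langle\overline{\delta^2(\Delta)}\rangle}{\Sigma(\Delta)},
\end{equation}
and found $\mathcal{EB}\propto(T/\Delta)^{\alpha-1}$ in all their cases. This led them to the conclusion that the exponent is independent of the force and of its acting pattern. In the harmonic potential, their amplitude is $2\sin(\pi\alpha)/[\pi\alpha(1-\alpha)]$ for the first pattern and $2/\alpha$ for the second. Their treatment of \eqref{model} uses its explicit solution, which requires a force that is linear in $y$ or independent of $y$. The recent comparison of the two patterns for a gamma clock \cite{WWLM} also concerns the harmonic potential. To our knowledge, these statistical quantities have not been obtained for \eqref{model} with a nonlinear force.

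In this paper, we obtain them for nonlinear confining forces in $d$ dimensions and for all $0<\alpha<1$. We show that the law $T^{\alpha-1}$ holds for every conservative force that satisfies the confinement condition \eqref{H} below. The dependence on $\Delta$ is governed by the exponent $\beta$ with which the noiseless motion relaxes. The MSD undergoes a transition at $2\beta=1-\alpha$, but the exponent of $\mathcal{EB}$ does not. The two amplitudes of Ref.~\cite{CWD} turn out to be the end points of one continuous family, all of which occurs within the second pattern. For nonconservative forces, the universality of the exponent fails.

The transition occurs when $|y|^2$ ceases to be integrable with respect to an infinite invariant measure. This mechanism is known from semi-Markov processes and laser cooling \cite{ABR,BRA}, where the state is drawn afresh at each renewal. In \eqref{model} the position is never reset, so the main task is to prove that its memory is lost.

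Section \ref{two} introduces the subordinator and the limit theorem on which the paper rests. Section \ref{three} gives the general results. Anharmonic potentials and rotational forces are treated in Secs.~\ref{four} and \ref{five}, and Sec.~\ref{six} is a summary. The proofs are collected in the Appendices.

\section{Subordinator}\label{two}

Let $\tau(s)$ be the subordinator with $\langle e^{-\lambda\tau(s)}\rangle=e^{-s\lambda^\alpha}$, and call $s(t)=\inf\{s:\tau(s)>t\}$ the clock. The jumps of $\tau$ are the trapping periods, during which the clock stands still. We need the functions
\begin{equation}
u(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad
\Psi(a)=\frac{a^{-\alpha}}{\Gamma(1-\alpha)},\qquad
\psi(a)=-\Psi'(a).
\end{equation}
Here $\langle ds(t)\rangle=u(t)dt$, trapping periods of length $a$ occur at rate $\psi(a)da$ per unit internal time, and the Laplace convolution $u*\Psi$ equals $1$. A fixed time $t$ almost surely lies inside a trapping period. The time $A_t$ since this period began has density $u(t-a)\Psi(a)$ on $(0,t)$ \cite{Bertoin}, so that
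\begin{equation}\label{chi}
\chi(z):=\langle(A_t/t)^{-z}\rangle=\frac{\Gamma(1-\alpha-z)}{\Gamma(1-\alpha)\Gamma(1-z)},\qquad z<1-\alpha .
\end{equation}

Throughout the paper, $\sigma>0$ and $F:\mathbb R^d\to\mathbb R^d$ is locally Lipschitz and polynomially bounded. It is confining in the sense that
\begin{equation}\label{H}
[F(x)-F(x')]\cdot(x-x')\le\min\{\ell|x-x'|^2,\ b-c|x-x'|^2\}
\end{equation}
for some positive $\ell,b,c$. Then \eqref{model} has a unique global solution for each noise path. Condition \eqref{H} holds for $F=-\nabla V$ if $V$ is $C^2$ with Hessian uniformly positive outside a ball, so any number of wells is allowed. The noiseless flow is written $\phi_ax$, with $\partial_a\phi_ax=F(\phi_ax)$ and $\phi_0x=x$. It obeys $|\phi_ax|\le C(1+|x|)$.

The initial position is arbitrary and fixed, and $\langle\cdots\rangle_x$ indicates $y(0)=x$. We write $\mu(f)=\int f\,d\mu$ for a measure $\mu$, and $\simeq$ means that the ratio tends to one. The symbol $\rho(x)$ stands for a bound $C(1+|x|)^p$ whose constants may change from line to line.

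In internal time, $x(s)=y(\tau(s))$ is a Markov process. It is a Brownian motion interrupted by jumps $x\to\phi_ax$ at rate $\psi(a)da$. To return to physical time, we condition the clock to be running at time $t$. The conditional average $\mathbb E_t$ is defined by
\begin{equation}\label{Palm}
\Big\langle\int_0^\infty\Phi_t\,ds(t)\Big\rangle=\int_0^\infty u(t)\,\mathbb E_t[\Phi_t]\,dt
\end{equation}
for nonnegative functionals $\Phi_t$ of $t$ and the clock on $[0,t]$. Let $\mu_t^x$ be the law of $y(t)$ with this conditioned clock and $y(0)=x$. Statements about $\mathbb E_t$ and $\mu^x_t$ are meant for $t$ outside one null set, which is harmless because they are always integrated over $t$. Summing over the trapping periods with the compensation formula \cite{Bertoin} gives the exact relation
\begin{equation}\label{last}
\langle f(y(t))\rangle_x=\int_0^tu(t-a)\Psi(a)\,\mu^x_{t-a}(f\circ\phi_a)\,da ,
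\end{equation}
in which $a$ is the value of $A_t$.

The following limit theorem is proved in Appendix \ref{AppA}. The process $x(s)$ has a unique stationary law $\mu$, to which it converges in total variation from every starting point. This law has finite moments of all orders, gives positive mass to every ball, and has no atom at the origin. For each $p\ge0$, there is a bounded function $\varepsilon(t)\to0$ such that
\begin{equation}\label{mix}
|\mu^x_t(f)-\mu(f)|\le\varepsilon(t)\rho(x)\qquad\text{whenever }|f(y)|\le(1+|y|)^p .
\end{equation}
In addition, $\langle|y(t)|^p\rangle_x\le\rho(x)$ and $\mu^x_t(|y|^p)\le\rho(x)$ uniformly in $t$.

\section{Subdiffusive dynamics in general confining field}\label{three}

We first consider the dependence on the measurement time, which needs no information on the shape of the potential. We then turn to the lag time.

\subsection{Time averaged MSD}

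Suppose that at time $t$ the particle has been trapped for a time $a$, and that the trapping period began at position $x$. This period either lasts beyond $t+\Delta$, or ends at a time $t+r$ with $r<\Delta$, after which the process starts afresh. Therefore
\begin{equation}\label{incr}
\langle|y(t+\Delta)-y(t)|^2\rangle=\int_0^tu(t-a)\,\mu^{y(0)}_{t-a}\big(k(a,\cdot)\big)\,da,
\end{equation}
where
\begin{equation}\label{k}
k(a,x)=\Psi(a+\Delta)|\phi_{a+\Delta}x-\phi_ax|^2+\int_0^\Delta\psi(a+r)\big\langle|y(\Delta-r)-\phi_ax|^2\big\rangle_{\phi_{a+r}x}dr .
\end{equation}
Put $K(\Delta)=\int_0^\infty\mu(k(a,\cdot))\,da$.

For every conservative force $F=-\nabla V$ satisfying \eqref{H} and every fixed $\Delta>0$, one has $0<K(\Delta)<\infty$. As $T\to\infty$,
\begin{equation}\label{TA}
\langle\overline{\delta^2(\Delta)}\rangle\simeq\frac{K(\Delta)}{\Gamma(1+\alpha)}T^{\alpha-1},
\end{equation}
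and almost surely
\begin{equation}\label{as}
\overline{\delta^2(\Delta)}\simeq K(\Delta)\frac{s(T-\Delta)}{T-\Delta};
\end{equation}
see Appendix \ref{AppB}. The physical reason is that the noiseless motion can dissipate only a finite amount of energy, so a very long trapping period contributes little to \eqref{defTA}.

By \eqref{as} and self-similarity, $\overline{\delta^2}/\langle\overline{\delta^2}\rangle$ converges in distribution to $\Gamma(1+\alpha)s(1)$. This is the Mittag-Leffler law of Darling and Kac \cite{DK}, which is also found for the free particle \cite{HBMB}. Reference \cite{CWD} subtracts the mean increment inside \eqref{defTA}. We show in Appendix \ref{AppB} that this changes neither the asymptotic mean nor the limit law.

\subsection{Ensemble averaged MSD and ergodicity breaking parameter}

Let $\Lambda_a(x)=\int_a^\infty|F(\phi_{a'}x)|\,da'$ be the length of the noiseless trajectory after time $a$. We say that the force has relaxation exponent $\beta\ge0$ if, for all $x$,
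\begin{equation}\label{R}
\Lambda_a(x)\le\rho(x)(1+a)^{-\beta},\qquad\theta(x)=\lim_{a\to\infty}a^\beta\phi_ax\ \text{ exists}.
\end{equation}
Set $\theta_1=|\mu(\theta)|^2$ and $\theta_2=\mu(|\theta|^2)$. When $2\beta\le1-\alpha$, we also require that $\theta$ is not $\mu$-almost surely constant, i.e., $\theta_2>\theta_1$.

For $\beta>0$, all trajectories approach the origin. Exponential relaxation is included, with $\theta=0$ and $\beta$ as large as one likes. The case $\beta=0$ describes several wells. Section \ref{four} verifies \eqref{R} for all confining polynomial potentials on the line and for classes of potentials in higher dimensions. The results of this subsection assume \eqref{H} and \eqref{R} and are derived in Appendix \ref{AppC}.

If $\beta>0$ and $|f(y)|\le C|y|^p$ with $p\beta>1-\alpha$, then
\begin{equation}\label{inf}
\lim_{t\to\infty}\frac{\langle f(y(t))\rangle}{u(t)}=\mathcal I(f):=\int_0^\infty\Psi(a)\,\mu(f\circ\phi_a)\,da .
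\end{equation}
This covers every bounded $f$ that vanishes near the origin. The measure $\mathcal I$ has infinite total mass, and it takes the place of the Boltzmann distribution. For long times, the MSD is
\begin{equation}\label{MSD}
\Sigma(t)\simeq
\begin{cases}
\mathcal I(|y|^2)\,t^{\alpha-1}/\Gamma(\alpha),&2\beta>1-\alpha,\\[2pt]
\pi^{-1}\sin(\pi\alpha)\,\theta_2\,t^{\alpha-1}\ln t,&2\beta=1-\alpha,\\[2pt]
[\theta_2\chi(2\beta)-\theta_1\chi(\beta)^2]\,t^{-2\beta},&2\beta<1-\alpha .
\end{cases}
\end{equation}
The first regime is dominated by the rare particles that have moved recently. The third is dominated by typical particles, which have been sliding down the potential for a time of order $t$.

Equation \eqref{TA} remains valid when $\Delta$ and $T/\Delta$ tend to infinity in any manner, and
\begin{equation}\label{Kas}
K(\Delta)\simeq
\begin{cases}
2\,\mathcal I(|y|^2),&2\beta>1-\alpha,\\[2pt]
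2\theta_2\ln\Delta/\Gamma(1-\alpha),&2\beta=1-\alpha,\\[2pt]
(\theta_2\kappa_2-2\theta_1\kappa_1)\,\Delta^{1-\alpha-2\beta},&2\beta<1-\alpha,
\end{cases}
\end{equation}
with
\begin{equation}\label{kappa}
\kappa_2=\frac{2\,\Gamma(1-\beta)\Gamma(\alpha+2\beta)}{(1-\alpha-2\beta)\Gamma(1-\alpha)\Gamma(\alpha+\beta)},\qquad
\kappa_1=\frac{\Gamma(1-\alpha-\beta)^2\,\Gamma(1-\beta)\Gamma(\alpha+\beta)}{\Gamma(1-\alpha)^2\,\Gamma(\alpha)\Gamma(2-\alpha-2\beta)} .
\end{equation}
All prefactors in \eqref{MSD} and \eqref{Kas} are positive. Taking the ratio, we arrive at the main result: for $1\ll\Delta\ll T$,
\begin{equation}\label{EB}
\mathcal{EB}\simeq\mathcal A\Big(\frac T\Delta\Big)^{\alpha-1},\qquad
\mathcal A=
\begin{cases}
\dfrac2\alpha,&2\beta\ge1-\alpha,\\[8pt]
\dfrac{\theta_2\kappa_2-2\theta_1\kappa_1}{\Gamma(1+\alpha)[\theta_2\chi(2\beta)-\theta_1\chi(\beta)^2]},&2\beta<1-\alpha .
\end{cases}
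\end{equation}

For an even potential, the uniqueness of $\mu$ gives $\theta_1=0$. The amplitude for $2\beta<1-\alpha$ then depends only on the two exponents,
\begin{equation}\label{Asym}
\mathcal A=\frac{2\,\Gamma(1-\beta)\Gamma(1-2\beta)\Gamma(\alpha+2\beta)}{\Gamma(1+\alpha)\Gamma(\alpha+\beta)\Gamma(2-\alpha-2\beta)} .
\end{equation}
It equals $2/\alpha$ at $2\beta=1-\alpha$ and $2\sin(\pi\alpha)/[\pi\alpha(1-\alpha)]$ at $\beta=0$. These are the two harmonic amplitudes of Ref.~\cite{CWD}. A measurement of $\mathcal A$ alone therefore cannot identify the acting pattern.

\section{Subdiffusive dynamics in anharmonic potential}\label{four}

This section applies the general results to potentials with one well and with several wells.

\subsection{Single-well potential}

If $y\cdot\nabla V\ge c'|y|^2$ with $c'>0$, the flow relaxes exponentially and the first lines of \eqref{MSD}, \eqref{Kas}, and \eqref{EB} apply. Flatter wells are represented by $V=\gamma|y|^m/m$ with $\gamma>0$ and $m>2$. Their trajectories are radial, with
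\begin{equation}\label{flow}
\Lambda_a(x)=|\phi_ax|=\big(|x|^{-1/\beta}+\gamma a/\beta\big)^{-\beta},\qquad\beta=\frac1{m-2}.
\end{equation}
Thus \eqref{R} holds, with $\theta(x)=(\beta/\gamma)^\beta x/|x|$ for $x\ne0$. The transition is located at
\begin{equation}
m_c=2+\frac2{1-\alpha}.
\end{equation}
For $m>m_c$, the MSD is $\chi(2\beta)(\beta/\gamma t)^{2\beta}$ to leading order, which is independent of the noise strength and the dimension. For instance, the sextic potential is in this regime when $\alpha<1/2$.

For $m<m_c$, the prefactor of the MSD depends on $\mu$, but it can still be calculated. The moments $M(\nu)=\mu(|x|^\nu)$, $\nu\ge0$, satisfy
\begin{equation}\label{rec}
M(\nu+h)=g(\nu)M(\nu),\qquad h=2+\frac\alpha\beta,\qquad
g(\nu)=\sigma(\nu+2)(\nu+d)\Big(\frac\beta\gamma\Big)^{\alpha}\frac{\Gamma(\beta\nu+2\beta)}{\Gamma(\beta\nu+2\beta+\alpha)} .
\end{equation}
As shown in Appendix \ref{AppD}, this determines them:
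\begin{equation}\label{prod}
M(\nu)=\lim_{n\to\infty}g(nh)^{\nu/h}\prod_{j=0}^{n-1}\frac{g(jh)}{g(\nu+jh)},\qquad0\le\nu\le h .
\end{equation}
The prefactor in \eqref{MSD} and \eqref{Kas} is then
\begin{equation}\label{I2}
\mathcal I(|y|^2)=\Big(\frac\gamma\beta\Big)^{\alpha-1}\frac{\Gamma(2\beta+\alpha-1)}{\Gamma(2\beta)}\,M\Big(2-\frac{1-\alpha}\beta\Big).
\end{equation}
For the quartic potential the product can be evaluated. With $H=1+\alpha$,
\begin{equation}\label{quartic}
\Sigma(t)\simeq(2\gamma t)^{\alpha-1}\Big[\frac{4\sigma H^3}{(2\gamma)^\alpha}\Big]^{\alpha/H}
\frac{\Gamma\big(\frac{2\alpha+d}{2H}\big)\Gamma\big(1+\frac\alpha H\big)}{\Gamma\big(\frac d{2H}\big)\Gamma\big(\frac1H\big)\Gamma(H)} .
\end{equation}
As a check, at $\alpha=1$ the right-hand side is the second moment of the Boltzmann distribution $\propto e^{-V/\sigma}$.

Now let $V$ be any polynomial on the line with positive even degree, positive leading coefficient, and a single critical point, placed at $0$. Then $V'(y)\simeq\gamma y^{m-1}$ near $0$ for some even $m$, and $V'(y)/y^{m-1}$ is bounded below by a positive constant. For $m=2$, the relaxation is exponential. For $m\ge4$, the identity $\partial_a(\phi_ax)^{2-m}=(m-2)V'(\phi_ax)/(\phi_ax)^{m-1}$ gives \eqref{R} with the same $\beta$ and $\theta$ as above. If $V$ is not even, $\theta_1$ need not vanish.

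\subsection{Multi-well potential}

If such a polynomial has several critical points, each trajectory moves monotonically to one of them, and \eqref{R} holds with $\beta=0$. The two outermost critical points attract half-lines, which have positive $\mu$-mass, so $\theta_2>\theta_1$. This completes the list of confining polynomials on the line.

The same conclusion holds in any dimension for a $C^2$ potential satisfying \eqref{H} that has only nondegenerate critical points and at least two minima. Indeed, a trajectory enters a fixed invariant ball within a time $C\ln(2+|x|)$, moving at speed at most $\rho(x)$. In that ball, $|\nabla V|\ge c'\min_i|V-V_i|^{1/2}$, where the $V_i$ are the finitely many critical values. The remaining length $\int|dV|/|\nabla V|$ is therefore bounded. Each minimum attracts an open set, so again $\theta_2>\theta_1$.

Since $A_t\to\infty$ in probability, \eqref{last} and \eqref{mix} show that the law of $y(t)$ converges weakly to a sum of point masses at the critical points. The weight of each point is the $\mu$-mass of its basin of attraction. The MSD tends to the plateau $\theta_2-\theta_1$, in contrast with its decay in a single well. For $1\ll\Delta\ll T$,
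\begin{equation}
\langle\overline{\delta^2(\Delta)}\rangle\simeq(\theta_2-\theta_1)\frac{2\sin(\pi\alpha)}{\pi\alpha(1-\alpha)}\Big(\frac\Delta T\Big)^{1-\alpha}.
\end{equation}
This has the form found in Ref.~\cite{BMB} for a force acting only at the jumps. The Boltzmann variance there is replaced here by the variance of the point masses.

\section{Subdiffusive dynamics in rotational force field}\label{five}

Finally, we show that the exponent $\alpha-1$ can change when the force is not conservative. Take $d=2$ and
\begin{equation}
F(y)=-\nabla V(y)+\omega Jy ,
\end{equation}
where $\omega\neq0$ and $J$ is the rotation by a right angle. Let $V$ be either $\gamma|y|^m/m$ with $m>m_c$, or the ring potential $(|y|^2-1)^2/4$. For the latter, $-\nabla V$ satisfies \eqref{R} with $\beta=0$ and $\theta(x)=x/|x|$ for $x\neq0$. In both cases $2\beta<1-\alpha$ and $\theta_1=0$. The rotational term does not affect \eqref{H}.

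Given the clock, a time-dependent rotation of the Brownian increments does not change their law. Hence $z(t)=e^{-\omega tJ}y(t)$ solves \eqref{model} with the force $-\nabla V$, and $z$ and $y$ have the same MSD. The increment of $y$ is
\begin{equation}
y(t+\Delta)-y(t)=e^{\omega tJ}\Big\{(e^{\omega\Delta J}-1)z(t)+e^{\omega\Delta J}[z(t+\Delta)-z(t)]\Big\}.
\end{equation}
Average the square of each term in braces over time and over the ensemble. By Eq.~\eqref{slow} of Appendix \ref{AppC}, the first term gives $4\sin^2(\omega\Delta/2)\,\theta_2\chi(2\beta)T^{-2\beta}/(1-2\beta)$ to leading order. By \eqref{TA} and \eqref{Kas}, the second gives $O\big(T^{-2\beta}(\Delta/T)^{1-\alpha-2\beta}\big)$, which is negligible. So is the cross term, by the Cauchy-Schwarz inequality. Subtracting the mean increment makes no difference, since $\langle z(t)\rangle=o(t^{-\beta})$.

Thus, for $1\ll\Delta\ll T$ with $|\sin(\omega\Delta/2)|$ bounded away from zero,
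\begin{equation}\label{rot}
\mathcal{EB}\simeq\frac{4\sin^2(\omega\Delta/2)}{1-2\beta}\Big(\frac T\Delta\Big)^{-2\beta}.
\end{equation}
The exponent is $-2/(m-2)$ in the power-law wells and $0$ in the ring potential, so it takes every value in $(\alpha-1,0]$. The rotation leaves the MSD untouched, but it keeps the trapped particles moving, and they now dominate the time average.

\section{Summary}\label{six}

We have studied subdiffusion under a nonlinear confining force that acts at all times. The limit theorem \eqref{mix} reduces the long-time behavior to the noiseless flow and one stationary law $\mu$.

For conservative forces, the time averaged MSD decays as $T^{\alpha-1}$ and has Mittag-Leffler fluctuations. When the flow has a relaxation exponent, the MSD falls into one of the three regimes \eqref{MSD}, and the ergodicity breaking parameter is given by \eqref{EB}. The universality observed in Ref.~\cite{CWD} thus extends to all confining polynomial potentials on the line, and to power-law and multi-well potentials in any dimension. Equation \eqref{rot} shows that it does not extend to all forces.

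Forces that confine more weakly than \eqref{H}, such as periodic ones, are not covered. For conservative forces without a relaxation exponent, we have obtained the dependence on $T$ but not the large-$\Delta$ behavior.

\appendix

\section{Derivation of the limit theorem \eqref{mix}}\label{AppA}

We first fix the clock and then average over it, as is usual for time-changed equations \cite{DS}. The loss of memory comes from the reflection coupling of Lindvall and Rogers \cite{LR}, combined with a Harris-type argument \cite{HM}. Below, $\|\cdot\|$ is the total variation distance.

\emph{Moments for a fixed clock.} Replace $s(t)$ by a deterministic continuous nondecreasing function $S(t)$, and let $P^S_{t',t}(x,\cdot)$ be the resulting transition law. By \eqref{H}, $2y\cdot F(y)\le C-c(1+|y|^2)$. It\^o's formula, localization, and Gronwall's inequality show that all moments are finite. For $v_n=\langle(1+|y|^2)^n\rangle^{1/n}$, It\^o's formula and Jensen's inequality then give $dv_n\le-cv_n\,dt+C_n(dt+dS)$. Hence
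\begin{equation}\label{mom}
v_n(t)\le1+|x|^2+\frac{C_n}c+C_n\int_0^te^{-c(t-t')}dS(t').
\end{equation}

\emph{Coupling for a fixed clock.} Run two solutions $y,y'$ from $x,x'$. Until they meet, let the noise of $y'$ be that of $y$ reflected in the hyperplane orthogonal to $y-y'$. Afterwards let them coincide. Before meeting, $r=|y-y'|$ satisfies
\begin{equation}
dr=D\,dt+\sqrt{8\sigma}\,dB'(S(t)),\qquad D\le\min\{\ell r,\ b_1-cr\},
\end{equation}
where $B'$ is a scalar Brownian motion and $b_1=\max\{b,\ell+c\}$.

Divide the time axis into unit cells, and call a cell active if $S$ increases on it by at least $1$. Suppose that $r\le R$ at the beginning of an active cell, and measure time from there. Until the meeting, $0\le e^{-\ell t}r\le R+\sqrt{8\sigma}\int_0^te^{-\ell t'}dB'(S(t'))$. At the end of the cell, the last term is Gaussian with variance at least $8\sigma e^{-2\ell}$. The solutions therefore meet within the cell with probability at least some $\delta(R)\in(0,1)$ that does not depend on $S$.

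Let $p_j=\Pr(r>0)$ and $m_j=\langle r\rangle$ at the beginning of the $j$th active cell. The bound $D\le b_1-cr$ and Markov's inequality give
\begin{equation}
m_{j+1}\le e^{-c}m_j+\frac{b_1}c\,p_j,\qquad p_{j+1}\le\frac\delta R\,m_j+(1-\delta)p_j ,
\end{equation}
and $m_1\le|x-x'|+b_1/c$. The same recursion holds from the last active cell to the final time. If $R(1-e^{-c})>b_1/c$, the matrix of the recursion has spectral radius less than one. Thus there are $C$ and $\lambda_0<1$, independent of $S$, such that
\begin{equation}\label{forget}
\|P^S_{t',t}(x,\cdot)-P^S_{t',t}(x',\cdot)\|\le C\lambda_0^N(1+|x-x'|),
\end{equation}
where $N$ is the number of active cells in $[t',t]$.

\emph{The conditioned clock.} We need three properties of $\mathbb E_t$.

(i) It is invariant under the reversal $s(\cdot)\to s(t)-s(t-\cdot)$. This follows from \eqref{Palm}, because reversing the increments of $\tau$ on a fixed interval preserves their law \cite{Bertoin}.

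(ii) As $t\to\infty$, the conditioned clock on a fixed interval $[0,L]$ converges in total variation to the free clock. Indeed, let $\Phi$ depend only on the clock on $[0,L]$. For $t>L$, the strong Markov property of $\tau$ at $s(L)$ gives
\begin{equation}
\mathbb E_t[\Phi]=\Big\langle\Phi\,\frac{u\big(t-\tau(s(L))\big)}{u(t)}\Big\rangle,
\end{equation}
with $u=0$ for negative arguments. The weight has mean one and tends to one almost surely. By Scheff\'e's lemma, it tends to one in $L^1$.

(iii) The increase of the clock on a cell has moments bounded uniformly in the cell and in $t$. By the independence of the increments of $\tau$, the $n$-point density of $ds$ at $t_1<\dots<t_n<t$ is
\begin{equation}
u(t_1)u(t_2-t_1)\cdots u(t-t_n)/u(t).
\end{equation}
One of the $n+1$ gaps is at least $t/(n+1)$, and its factor is at most $(n+1)^{1-\alpha}u(t)$. Use the other $n$ gaps as integration variables. Each ranges over an interval of length at most one, on which the integral of $u$ is at most $1/\Gamma(1+\alpha)$. So the $n$th moment is at most $n!\,(n+1)^{2-\alpha}\Gamma(1+\alpha)^{-n}$. For the free clock, the factor $u(t-t_n)/u(t)$ is absent and the same bound holds.

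Property (iii), \eqref{mom}, and Minkowski's inequality give the moment bounds stated after \eqref{mix}. Under $\mathbb E_t$, they hold at all times up to $t$.

\emph{Convergence.} Let $S^*(t)=-s(-t)$, $t\le0$, be the reversed free clock. For integer $L$, let $N_L$ count its active cells in $[-L,0]$. The independent events $\tau(2n+2)-\tau(2n)\le1$ occur infinitely often, and each produces an active cell. Hence $N_L\to\infty$ almost surely, and $\eta_L=\langle\lambda_0^{2N_L}\rangle^{1/2}\to0$.

Put $\Pi_L=\langle P^{S^*}_{-L,0}(0,\cdot)\rangle$. For $L'>L$, the bound \eqref{forget}, the moment bound at time $-L$, and the Cauchy-Schwarz inequality give $\|\Pi_{L'}-\Pi_L\|\le C\eta_L$. So $\Pi_L$ converges to a law $\mu$, which has all moments by Fatou's lemma.

For the conditioned clock, count the cells backward from $t$ and replace $y(t-L)$ by $0$. The same argument yields
\begin{equation}
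\|\mu^x_t-\Pi_L\|\le C(1+|x|)\,\mathbb E_t[\lambda_0^{2N_L}]^{1/2}+\big\|\mathbb E_t[P^S_{t-L,t}(0,\cdot)]-\Pi_L\big\| .
\end{equation}
By (i) and (ii), as $t\to\infty$ the square root tends to $\eta_L$ and the last term tends to zero. Letting $L\to\infty$ shows that $\sup_x\|\mu_t^x-\mu\|/(1+|x|)\to0$. Now \eqref{mix} follows from
\begin{equation}
|\mu^x_t(f)-\mu(f)|^2\le2\|\mu_t^x-\mu\|\,[\mu_t^x(f^2)+\mu(f^2)].
\end{equation}

Seen backward from $\tau(s)$, the clock is distributed as the free clock stopped at internal time $s$, and $\Pr(\tau(s)>L)\to1$ as $s\to\infty$. The same estimate therefore shows that the law of $x(s)$ tends to $\mu$ in total variation from every starting point. Hence $\mu$ is the unique stationary law.

With positive probability, $\tau(1)$ is as small as we wish and $x+\sqrt{2\sigma}B(s)$, $s\le1$, stays close to a prescribed segment starting at $x$. The drift then contributes $O(\tau(1))$, so $x(1)$ reaches any ball with positive probability. By stationarity, $\mu$ charges every ball. Lastly, the first coordinate $y_1$ is a continuous semimartingale with quadratic variation $2\sigma s(t)$. The occupation times formula \cite{RY} gives $\int\mathbf 1\{y_1(t)=0\}ds(t)=0$. So $\mu_t^x$ does not charge the origin, and neither does $\mu$.

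\section{Derivation of the time averaged MSD \eqref{TA} and \eqref{as}}\label{AppB}

We use the two bounds
\begin{equation}\label{B}
\int_0^\infty k(a,x)\,da\le w\rho(x),\qquad\int_{L\Delta}^\infty k(a,x)\,da\le L^{-\alpha}w\rho(x)\quad(L\ge1).
\end{equation}
For a conservative force and fixed $\Delta$, they hold with $w=1$ and constants depending on $\Delta$. Indeed, $V$ is bounded below by \eqref{H}, and
\begin{equation}
\int_0^\infty|\phi_{a+\Delta}x-\phi_ax|^2da\le\Delta^2\int_0^\infty|\partial_a\phi_ax|^2da\le\Delta^2[V(x)-\min V].
\end{equation}
This controls the first term of \eqref{k}. The second term is at most $\rho(x)[\Psi(a)-\Psi(a+\Delta)]$, which is integrable and has tail integral at most $\rho(x)\Delta\Psi(L\Delta)$. Under \eqref{R}, Appendix \ref{AppC} proves \eqref{B} with a function $w=w(\Delta)$ and constants independent of $\Delta\ge1$. The argument for the mean covers both cases.

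\emph{Mean.} Put $T'=T-\Delta$. Integrating \eqref{incr} gives
\begin{equation}
T'\langle\overline{\delta^2(\Delta)}\rangle=\int_0^{T'}u(t)\,\mu_t^{y(0)}\Big(\int_0^{T'-t}k(a,\cdot)\,da\Big)dt .
\end{equation}
By \eqref{mix} and \eqref{B}, replacing $\mu_t^{y(0)}$ by $\mu$ costs at most $Cw\int_0^{T'}u\varepsilon\,dt=o(wT^\alpha)$. Extending the inner integral to infinity costs at most $Cw\Delta^\alpha(u*\Psi)(T')=Cw\Delta^\alpha$. Therefore, as $T/\Delta\to\infty$,
\begin{equation}\label{TAw}
\langle\overline{\delta^2(\Delta)}\rangle=\frac{T^{\alpha-1}}{\Gamma(1+\alpha)}[K(\Delta)+o(w)] .
\end{equation}

\emph{Centering.} Write $\delta y=y(t+\Delta)-y(t)$. Then
\begin{equation}
|\langle\delta y\rangle|^2\le2\Pr(A_t\le L\Delta)\langle|\delta y|^2\rangle+2\langle|\delta y|^2;\,A_t>L\Delta\rangle .
\end{equation}
Integrate over $t\le T'$. By \eqref{B}, the last term gives at most $CL^{-\alpha}wT^\alpha$. The first term gives at most $C\epsilon^\alpha wT^\alpha$ for $t\le\epsilon T$. For $t>\epsilon T$ it gives $o(wT^\alpha)$, because $\Pr(A_1\le L\Delta/\epsilon T)\to0$. Since $L$ and $\epsilon$ are arbitrary, $\int_0^{T'}|\langle\delta y\rangle|^2dt=o(wT^\alpha)$. So centering does not affect \eqref{TAw}. By the triangle inequality in $L^2(0,T')$, it does not affect the limit law either.

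\emph{Single trajectories.} Let $Z_n=\int_{\tau(n)}^{\tau(n+1)}|\delta y|^2dt$. If $y(0)$ has law $\mu$, this sequence is stationary. The trapping periods fill almost all physical time, so the compensation formula gives $\langle Z_n\rangle=K(\Delta)$. This mean is positive. Otherwise $y$ would be $\Delta$-periodic, and so would the increments of its quadratic variation, which is impossible for the clock $s(t)$.

The probability $f(x)$ of a shift-invariant event for $(Z_n)$ satisfies $f(x)=\langle f(x(n))\rangle_x\to\mu(f)$. It is thus independent of $x$, and it equals $0$ or $1$ by L\'evy's zero-one law. Birkhoff's theorem now gives $n^{-1}\sum_{j<n}Z_j\to K(\Delta)$ almost surely from every starting point. For $n=\lfloor s(T')\rfloor$ we have $\tau(n-1)\le T'\le\tau(n+1)$, and \eqref{as} follows.

\section{Derivation of the asymptotic forms \eqref{inf}, \eqref{MSD}, and \eqref{Kas}}\label{AppC}

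Condition \eqref{R} implies $|\phi_ax|\le\rho(x)(1+a)^{-\beta}$. Define
\begin{equation}
q(a)=\mu(|\phi_a|^2),\qquad W(t)=\int_0^t\Psi q\,da,\qquad w(t)=\int_0^t\frac{\Psi(a)\,da}{(1+a)^{2\beta}},\qquad Q=u*w' .
\end{equation}
Then $\Psi*Q=w$, and
\begin{equation}\label{wQ}
w(t)\ge t\Psi(t)(1+t)^{-2\beta},\qquad(1+t)^{-2\beta}\le Q(t)\le Ct^{\alpha-1}w(t).
\end{equation}
The last bound follows by splitting the convolution at $t/2$.

\emph{One-time moments.} Equations \eqref{last} and \eqref{mix} give
\begin{equation}\label{second}
\langle|y(t)|^2\rangle_x\le Q(t)\rho(x),\qquad\langle|y(t)|^2\rangle_x=(u*\Psi q)(t)+o(Q(t))\rho(x).
\end{equation}
For the error term, note that $\varepsilon(t-a)$ is small unless $t-a$ is bounded, and that this range contributes only $O(t^{-\alpha-2\beta})=o(Q)$. In the same way, any $f$ with $|f(y)|\le C|y|^p$ can be treated, with $p\beta$ in place of $2\beta$.

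Let $2\beta<1-\alpha$. Putting $a=ta'$ and using dominated convergence and \eqref{chi}, we obtain
\begin{equation}\label{slow}
t^{2\beta}\langle|y(t)|^2\rangle_x=\theta_2\chi(2\beta)+o(1)\rho(x),\qquad t^\beta\langle y(t)\rangle_x=\mu(\theta)\chi(\beta)+o(1)\rho(x).
\end{equation}
This gives the third line of \eqref{MSD}. Its prefactor is positive because $\chi(2\beta)\ge\chi(\beta)^2$.

Let $2\beta\ge1-\alpha$. The range $a>\epsilon t$ contributes $O(t^{-2\beta})=o(u(t)w(t))$ to both $u*\Psi q$ and $u(t)W(t)$. On the remaining range, $1\le u(t-a)/u(t)\le(1-\epsilon)^{\alpha-1}$. Hence $\langle|y(t)|^2\rangle\simeq u(t)W(t)$. If $2\beta>1-\alpha$, then $W(t)\to\mathcal I(|y|^2)\in(0,\infty)$, and the same argument for general $f$ proves \eqref{inf}. If $2\beta=1-\alpha$, then $W(t)\simeq\theta_2\ln t/\Gamma(1-\alpha)$. The squared mean is negligible, since
\begin{equation}
|\langle y(t)\rangle|^2\le2\Pr(A_t\le\epsilon t)\langle|y(t)|^2\rangle+2\langle|y(t)|^2;\,A_t>\epsilon t\rangle\le C\epsilon^{1-\alpha}Q(t)+C_\epsilon t^{-2\beta}.
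\end{equation}
This completes \eqref{MSD}.

\emph{Proof of \eqref{B}.} Expand the square in \eqref{k} to write $k=k_0+k_1+k_2-2k_3$. Here $k_0$ is the first term of \eqref{k}, and
\begin{align}
k_1&=[\Psi(a)-\Psi(a+\Delta)]\,|\phi_ax|^2,\nonumber\\
k_2&=\int_0^\Delta\psi(a+r)\langle|y(\Delta-r)|^2\rangle_{\phi_{a+r}x}\,dr,\\
k_3&=\int_0^\Delta\psi(a+r)\,\phi_ax\cdot\langle y(\Delta-r)\rangle_{\phi_{a+r}x}\,dr .\nonumber
\end{align}
Note that $2|k_3|\le k_1+k_2$. The integral of $k_0+k_1$ over $a\le\Delta$ is at most $w(\Delta)\rho(x)$. For $a\ge\Delta$, we use $|\phi_{a+\Delta}x-\phi_ax|\le\Lambda_a-\Lambda_{a+\Delta}\le\Lambda_\Delta$ and $\int_\Delta^\infty(\Lambda_a-\Lambda_{a+\Delta})da\le\Delta\Lambda_\Delta$. For $L\ge1$, these give
\begin{equation}\label{tail}
\int_{L\Delta}^\infty(k_0+k_1)\,da\le\rho(x)\,\Delta\Psi(L\Delta)(1+\Delta)^{-2\beta}\le L^{-\alpha}w(\Delta)\rho(x).
\end{equation}
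For $L\ge0$ and $r\le\Delta$, one has $\Psi(L\Delta+r)\le(1+L)^{-\alpha}\Psi(r)$. So \eqref{second} gives
\begin{equation}
\int_{L\Delta}^\infty k_2\,da\le\rho(x)\int_0^\Delta\Psi(L\Delta+r)Q(\Delta-r)\,dr\le(1+L)^{-\alpha}w(\Delta)\rho(x).
\end{equation}
This proves \eqref{B} with $w=w(\Delta)$. We now let $\Delta\to\infty$ in $K_i=\int_0^\infty\mu(k_i)\,da$.

\emph{The case $2\beta\ge1-\alpha$.} Here $v=\Delta^{-\alpha}\int_0^\Delta(1+a)^{-2\beta}da$ is $o(w)$. Use $\Psi(a+\Delta)\le\Psi(\Delta)$ for $a\le\Delta$, and the first inequality in \eqref{tail} for $a>\Delta$. This gives $K_0=O(v)$ and $K_1=W(\Delta)+O(v)$. By \eqref{second} and $\Psi*u=1$,
\begin{equation}
K_2=(\Psi*u*\Psi q)(\Delta)+o(w)=W(\Delta)+o(w).
\end{equation}

For $K_3$, split the integral at $r=\epsilon\Delta$ with $\epsilon<1/2$, and apply the Cauchy-Schwarz inequality to each part. The square of the part $r>\epsilon\Delta$ is at most
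\begin{equation}
K_2\int_0^\infty[\Psi(a+\epsilon\Delta)-\Psi(a+\Delta)]\,q(a)\,da\le C_\epsilon wv .
\end{equation}
By \eqref{wQ}, the square of the other part is at most $CK_1\int_0^{\epsilon\Delta}\Psi(r)Q(\Delta-r)dr\le C\epsilon^{1-\alpha}w^2$. Hence $K_3=o(w)$ and $K\simeq2W(\Delta)$, which gives the first two lines of \eqref{Kas}.

\emph{The case $2\beta<1-\alpha$.} Put $z=1-\alpha-2\beta$, and rescale $a$ and $r$ by $\Delta$. For rescaled $a\le L$, dominated convergence applies with \eqref{R} and \eqref{slow}. The range $a>L$ is uniformly small by \eqref{B}. Thus $\Delta^{-z}K\to\theta_2\kappa_2-2\theta_1\kappa_1$, where
\begin{align}
\kappa_2&=\int_0^\infty\Psi(a+1)\big[a^{-\beta}-(a+1)^{-\beta}\big]^2da+\int_0^\infty\!da\int_0^1\!dr\,\psi(a+r)\big[a^{-2\beta}+\chi(2\beta)(1-r)^{-2\beta}\big],\\
\kappa_1&=\chi(\beta)\int_0^\infty\!da\int_0^1\!dr\,\psi(a+r)\,a^{-\beta}(1-r)^{-\beta}.
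\end{align}
Since $\chi(2\beta)\ge\chi(\beta)^2$, we have $\kappa_2\ge2\kappa_1$. The limit is therefore positive.

Two Beta integrals give the value of $\kappa_1$ in \eqref{kappa}. In $\kappa_2$, the term with $\chi(2\beta)$ equals $1/[z\Gamma(1-\alpha)]$, and collecting the others gives
\begin{equation}
\Gamma(1-\alpha)\kappa_2=\frac1z+\int_0^\infty\big[a^{z-1}+(1+a)^{z-1}-2a^{-\beta}(1+a)^{-\alpha-\beta}\big]da .
\end{equation}
Integrating the derivative of $a^{1-\beta}(1+a)^{-\alpha-\beta}$ shows that, as $L\to\infty$,
\begin{equation}
z\int_0^La^{-\beta}(1+a)^{-\alpha-\beta}da=L^z-\frac{\Gamma(1-\beta)\Gamma(\alpha+2\beta)}{\Gamma(\alpha+\beta)}+o(1).
\end{equation}
This yields the value of $\kappa_2$ in \eqref{kappa}.

In all three regimes, $K(\Delta)$ is of the same order as $w(\Delta)$. So \eqref{TAw} proves \eqref{TA} in the joint limit $\Delta\to\infty$, $T/\Delta\to\infty$, and \eqref{EB} follows.

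\section{Derivation of the moments \eqref{prod} and the MSD \eqref{quartic}}\label{AppD}

Let $y(0)$ have law $\mu$, and apply It\^o's formula to $f(y)=|y|^{\nu+2}$ on $[0,\tau(1)]$. The drift term is the sum of $f(\phi_ax)-f(x)\le0$ over the trapping periods. The stochastic integral has zero mean, since $\mu$ has all moments. Stationarity and the compensation formula give
\begin{equation}\label{stat}
\sigma(\nu+2)(\nu+d)M(\nu)=\int_0^\infty\psi(a)\,\mu(f-f\circ\phi_a)\,da=-\int_0^\infty\Psi(a)\,\mu\big(\partial_a(f\circ\phi_a)\big)\,da .
\end{equation}
For $\zeta,\kappa>0$ and $p>1-\alpha$,
\begin{equation}
\int_0^\infty\Psi(a)(\zeta+\kappa a)^{-p}da=\kappa^{\alpha-1}\zeta^{1-\alpha-p}\,\frac{\Gamma(p+\alpha-1)}{\Gamma(p)} .
\end{equation}
By \eqref{flow}, we take $\zeta=|x|^{-1/\beta}$ and $\kappa=\gamma/\beta$. The choice $p=(\nu+2)\beta+1$ turns \eqref{stat} into \eqref{rec}, and $p=2\beta$ gives \eqref{I2}.

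To solve \eqref{rec}, we use the Bohr-Mollerup argument in the form given by Webster \cite{Webster}. By H\"older's inequality, $\ln M$ is convex. For $0\le\nu\le h$ and $n\ge1$, this gives
\begin{equation}
g\big((n-1)h\big)^{\nu/h}\le\frac{M(nh+\nu)}{M(nh)}=M(\nu)\prod_{j=0}^{n-1}\frac{g(\nu+jh)}{g(jh)}\le g(nh)^{\nu/h}.
\end{equation}
The ratio of the two outer terms tends to one, which proves \eqref{prod}.

For $m=4$, we have $\beta=1/2$ and $h=2H$. The function
\begin{equation}
\widetilde M(2p)=\Big[\frac{4\sigma H^3}{(2\gamma)^\alpha}\Big]^{p/H}
\frac{\Gamma\big(\frac{2p+d}{2H}\big)\Gamma\big(\frac{p+1}H\big)\Gamma\big(1+\frac pH\big)}{\Gamma\big(\frac d{2H}\big)\Gamma\big(\frac1H\big)\Gamma(1+p)}
\end{equation}
satisfies \eqref{rec} and $\widetilde M(0)=1$. By Stirling's formula, $\widetilde M(nh+\nu)/\widetilde M(nh)\simeq g(nh)^{\nu/h}$. So $\widetilde M$ is also given by \eqref{prod}, and it equals $M$. Equations \eqref{MSD} and \eqref{I2} then give $\Sigma(t)\simeq(2\gamma t)^{\alpha-1}M(2\alpha)$, which is \eqref{quartic}.

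\end{document}
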